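\documentclass{llncs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{amssymb,amsmath}

\newcommand{\cycles}{\mathcal{C}}
\newcommand{\paths}{\mathcal{P}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\open}{\mathrm{open}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\rootof}{\mathrm{root}}
\newcommand{\pend}{\mathrm{pending}}
\newcommand{\explore}{\mathtt{explore}}
\newcommand{\scan}{\mathtt{scan}}
\newcommand{\jump}{\mathtt{jump}}
\newcommand{\rev}[1]{\overline{#1}}
\newtheorem{fact}{Fact}

\begin{document}

\title{Optimal Listing of Chordless Cycles\\ in Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  A cycle is chordless if no edge joins two of its non-consecutive
  vertices. The best previous bound for listing the $C$ chordless
  cycles of an undirected graph $G=(V,E)$, due to Ferreira, Grossi,
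  Rizzi, Sacomoto and Sagot, is $\tilde{O}(|E|+|V|\cdot C)$. We give a
  deterministic algorithm that takes $O(|E|+L)$ time, where $L$ is the
  total length of these cycles. This is optimal. After $O(|E|)$
  preprocessing, each cycle $c$ is written with worst-case delay
  $O(|c|)$. The algorithm keeps an index of the cycles it has found,
  so its memory grows with the output. We also show that a
  combinatorial output-linear algorithm for chordless $st$-paths, or
  for holes alone, would refute the Boolean matrix multiplication
  conjecture.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A cycle or a path of an undirected graph is \emph{chordless}, or
\emph{induced}, when no edge of the graph joins two of its
non-consecutive vertices. A chordless cycle other than a triangle is a
\emph{hole}. Holes are the obstructions behind chordal and perfect
graphs~\cite{CRST06}, and lists of chordless cycles serve to describe
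the ring structure of molecules~\cite{UnoSatoh14}.

We study the problem of listing the set $\cycles(G)$ of chordless
cycles of a graph $G=(V,E)$ with $n$ vertices and $m$ edges. Put
\[
  C=|\cycles(G)| \qquad\text{and}\qquad L=\sum_{c\in\cycles(G)}|c| .
\]
Reading the graph and writing the cycles takes $\Omega(m+L)$ time. For
ordinary cycles, the analogous bound was attained by Birmel\'e et
al.~\cite{Birmele13}, at the end of a line of work going back to
Johnson~\cite{Johnson75} and to Read and Tarjan~\cite{ReadTarjan75}.

We attain it for chordless cycles, with a deterministic algorithm that
runs in $O(m+L)$ time (Theorem~\ref{the:complexity}). The bound also
holds in its strongest form: after $O(m)$ preprocessing, one vertex of
the output is written every $O(1)$ steps
(Corollary~\ref{cor:delay}). The price is memory. The algorithm stores
its output, which may be exponentially large, whereas the earlier
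algorithms work in polynomial space. We leave open whether $O(m+L)$
time is possible in polynomial space.

Uno and Satoh~\cite{UnoSatoh14} list chordless cycles and chordless
$st$-paths in $O(m)$ time each; see also~\cite{Dias13}. Ferreira,
Grossi, Rizzi, Sacomoto and Sagot~\cite{FGRSS14} reduce this to
amortized $\tilde{O}(n)$ time each, where $\tilde{O}$ hides factors
polylogarithmic in $n$. Their total of $\tilde{O}(m+nC)$ is, to our
knowledge, the best previous bound. It can exceed $m+L$ by a factor of
order $n$ when the cycles are short. For $st$-paths we do not improve
their bound in general. We show instead that its factor $n$ cannot be
replaced by $n^{1-\varepsilon}$ in a combinatorial algorithm, under
the Boolean matrix multiplication conjecture
(Theorem~\ref{the:barriers}).

Several of our ingredients have precedents. Remembering why a search
failed is the idea behind Johnson's blocking~\cite{Johnson75} and
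behind nogood learning~\cite{Dechter90}. Discarding a word once all
its one-letter extensions have a discarded suffix is a rule from the
study of unavoidable sets~\cite{ChoffrutCulik84}. Nikolopoulos and
Palios~\cite{NP07} detect holes by a depth-first search on short
chordless paths. Our test for chords is in the spirit of the
observation in~\cite{FGRSS14} that only the neighbours leading to a
solution have to be blocked. Agrawal and Komarath~\cite{AK26} use a
string index, built on the adjacency lists, to list induced paths of
fixed length.

\section{Preliminaries}
\label{sec:preliminaries}

All graphs are simple and undirected. We assume that $G$ has no
isolated vertices, so $n\le 2m$, and write $N(u)$ for the set of
neighbours of $u$. The model is the unit-cost RAM whose cells can hold
an address, that is, $O(\log(n+L))$ bits.

We write paths as words over $V$. The reverse of a word $W$ is
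$\rev{W}$, and a \emph{factor} is a contiguous subword. For a
chordless path $P=p_1\ldots p_k$, let $P[b]=p_1\ldots p_b$ and
\[
  \nxt(P)=N(p_k)\setminus\{p_{k-1}\},
\]
where $\nxt(P)=N(p_1)$ if $k=1$. No vertex of $\nxt(P)$ lies on $P$.
For $z\in\nxt(P)$, either $Pz$ is a chordless path, or $z$ is adjacent
to some $p_a$ with $a<k$. In the second case we call $Pz$ a
\emph{lasso}. Taking $a$ largest, $p_a\ldots p_kz$ is a chordless
cycle, the \emph{loop} of the lasso.

A \emph{run} is a chordless path or a lasso. Every nonempty factor of
a run is a run, and a suffix of a lasso that contains the whole loop
is a lasso with the same loop. An \emph{arc} of a chordless cycle $c$
is a word formed by at least one and at most $|c|$ consecutive
vertices of $c$, read in either direction. An arc with $|c|$ vertices
is \emph{full}, and is a lasso with loop $c$. The other arcs are
chordless paths.

We use the \emph{suffix automaton} of a text $T$. Its states are the
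classes of factors of $T$ that have the same set of end positions. If
$A$ and $Az$ are factors, there is a transition labelled $z$ from the
state of $A$ to the state of $Az$. The \emph{locus} of a factor is the
pair formed by its state and its length.

\begin{fact}[{\cite{Blumer85}; see also \cite[Chapter~5]{CHL07}}]
  \label{fact:automaton}
  \begin{enumerate}
  \item There are $O(|T|)$ states and transitions. The words of a
    state $\sigma$ are suffixes of its longest word, with consecutive
    lengths. The next shorter suffix is the longest word of a state
    $\link(\sigma)$. A factor that is preceded in $T$ by two different
    letters is the longest word of its state.
  \item The automaton, its links, and the maximum length and one end
    position of each state can be maintained while letters are
    appended to $T$. This takes $O(|T|)$ steps in total, counting an
    access to a transition as one step.
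  \item Appending a letter creates a state for the new position, which
    receives all the new factors. It may create one more state, which
    takes over from an old state some words that have just gained an
    occurrence, never the longest word of that state. No other word
    changes state. Transitions are added or redirected, but never
    deleted.
  \item A nonempty factor occurs only once iff no link points to its
    state. This state is then the one created for its end position.
  \end{enumerate}
\end{fact}

Our alphabet has $n+1$ letters. Fix $\varepsilon>0$. We keep the
transitions of each state in a list, and also in a trie of constant
depth whose nodes are lazily initialized arrays of size
$O(n^\varepsilon)$~\cite[Exercise~2.12]{AHU74}. An access then takes
$O(1)$ deterministic time, and the space is $O(n^\varepsilon|T|)$.
With dynamic perfect hashing~\cite{DKMMRT94} the space is $O(|T|)$ and
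the time bounds hold in expectation.

The next fact counts the edges of the suffix tree of $T$.

\begin{fact}
  \label{fact:special}
  There are at most $2|T|$ factors $Az$ of $T$, with $z$ a letter,
  such that $A$ is followed in $T$ by at least two different letters.
\end{fact}

\begin{fact}[\cite{GabowTarjan85}]
  \label{fact:unionfind}
  On an array of $k$ initially unflagged positions, any $q$ operations
  ``flag position $t$'' and ``find the first unflagged position
  $\ge t$'' can be performed on-line in $O(k+q)$ time.
\end{fact}

\section{Our Approach and Key Ideas}
\label{sec:approach}

The algorithms of~\cite{UnoSatoh14,FGRSS14} extend a chordless path
only after checking that it can be completed to a solution. We make no
such check. We search the chordless paths depth-first, list each new
loop that we meet, and remember each dead end. The reason for a dead
end is always an edge or an arc of a listed cycle, so the output
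itself can serve as the memory of the search.

\subsection{Live suffixes}

A word is \emph{live} if it is a vertex, an edge, or an arc of a
chordless cycle of $G$. At a given moment of the algorithm, it is
\emph{known} if it is a vertex, an edge, or an arc of a cycle listed
so far. Both properties pass to the reverse and to nonempty factors.
For a run $W$, let $\Lambda(W)$ be its longest live suffix and
$\lambda(W)$ its longest known suffix. The first depends only on $G$,
while the second may grow with time. For a lasso, $\Lambda(W)$ is the
full arc formed by its loop.

The ways of continuing a chordless path depend only on its longest
live suffix.

\begin{lemma}
  \label{lem:future}
  Let $P$ be a chordless path and $Q=\Lambda(P)$. For every word $X$,
  either $PX$ and $QX$ are both chordless paths, or they are lassos
  with the same loop, or neither is a run.
\end{lemma}
\begin{proof}
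  We use induction on $|X|$. Only a chordless path can be extended to
  a longer run, so suppose that $PX$ and $QX$ are chordless paths.
  Since $Q=P$ or $|Q|\ge2$, we have $\nxt(PX)=\nxt(QX)$. Take $z$ in
  this set. If $PXz$ is a chordless path, so is $QXz$. If $PXz$ is a
  lasso, its loop cannot start before $Q$, because $P$ would then have
  a live suffix longer than $Q$. Hence $QXz$ is a lasso with the same
  loop. \qed
\end{proof}

\subsection{Certificates for dead ends}

A run $W$ is \emph{spent} if the loop of every lasso with prefix $W$
has been listed. In particular, a lasso is spent iff its loop has been
listed. A spent run remains spent. The goal of the algorithm is to
make every vertex spent.

\begin{lemma}
  \label{lem:spent}
  \begin{enumerate}
  \item[(a)] A chordless path $P$ is spent iff $Pz$ is spent for all
    $z\in\nxt(P)$. A run with a spent prefix is spent.
  \item[(b)] If an arc of a chordless cycle $c$ is spent, then $c$ has
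    been listed.
  \item[(c)] A run with a spent suffix is spent.
  \item[(d)] If a run $W$ is spent, then $\lambda(W)=\Lambda(W)$, and
    this word is spent.
  \item[(e)] If two runs have a common suffix that is not known, and
    one of them is spent, then so is the other.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) is immediate from the definition. For (b), extend the arc
  to a full arc, which is a lasso with loop $c$.

  For (c), let $R$ be a spent suffix of $W$, and let $WX$ be a lasso,
  with $X$ possibly empty. If $RX$ contains the loop, then $RX$ is a
  lasso with this loop and with prefix $R$. Otherwise $R$ is an arc of
  the loop, and (b) applies. In both cases the loop has been listed.

  Part (d) is clear for a lasso. For a chordless path $W$, the word
  $\Lambda(W)$ is spent by Lemma~\ref{lem:future}, and so it is known
  by (b). As known words are live, it equals $\lambda(W)$.

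  For (e), let $W$ be the spent run. The word $\lambda(W)$ is spent by
  (d). It is shorter than the common suffix, so it is also a suffix of
  the other run, and (c) applies. \qed
\end{proof}

Thus, on leaving a path $P$, the search can record the known word
$\lambda(P)$, and from then on ignore all paths that end with it.

\subsection{Entering a cycle twice}

A cycle $c$ has $\Theta(|c|^2)$ arcs, and we can afford to record only
$O(|c|)$ of them. The danger is that the search enters $c$ at many
different points and follows the same stretch of $c$ each time. The
next lemma controls this. It rests on the fact that a path that enters
a cycle in one direction can also enter it in the other.

\begin{lemma}
  \label{lem:entries}
  Let $P'$ and $P$ be chordless paths, and let $s$ be the first vertex
  of $P'$. Let $Q$ be a common suffix of $\Lambda(P')$ and $P$ with
  $2\le|Q|\le|\Lambda(P')|-2$.
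  \begin{enumerate}
  \item[(a)] If $P$ also starts at $s$, then $\Lambda(P)\ne Q$.
  \item[(b)] If $s$ is spent and $\lambda(P)=Q$, then $\Lambda(P)=Q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The word $\Lambda(P')$ has at least four vertices, so it is an arc
  $c_1\ldots c_j$ of a chordless cycle $c_1\ldots c_k$, with $j<k$.
  Write $P'=Uc_1\ldots c_j$ and $Q=c_i\ldots c_j$, where $i\ge3$. By
  Lemma~\ref{lem:future}, $Uc_1\ldots c_{k-1}$ is a chordless path
  that does not contain $c_k$. Let $U'$ be the shortest prefix of
  $Uc_1$ whose last vertex is adjacent to $c_k$, and put
  \[
    R=U'\,c_k\,c_{k-1}\ldots c_i .
  \]
  No vertex of $U'$ has a neighbour among $c_3,\ldots,c_{k-1}$. Hence
  $R$ is a chordless path. It starts at $s$ and has $\rev{Q}$ as a
  proper suffix.

  For (a), write $\rev{R}=QX$, where $X$ ends with $s$. If
  $\Lambda(P)=Q$, then $PX$ is a chordless path by
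  Lemma~\ref{lem:future}. This is impossible, as $PX$ contains $s$
  twice.

  For (b), suppose that a suffix $yQ$ of $P$ is live, where $y$ is a
  vertex. Then $y\in\nxt(R)$, and the run $Ry$ is spent because $s$
  is. Its live suffix $\rev{yQ}$ is therefore known, by
  Lemma~\ref{lem:spent}(d). So $yQ$ is known, which contradicts
  $\lambda(P)=Q$. \qed
\end{proof}

Part (a) will bound the repetitions within the search from one vertex.
Part (b) will show that, in later searches, the path cannot interfere
with the repeated stretch, which can then be crossed in a single step.

\subsection{Indexing the listed cycles}

We maintain the suffix automaton of a text $T$ over $V\cup\{\#\}$. The
text starts with $\#$, followed by the \emph{blocks} $uv\#$ and $vu\#$
for every edge $uv$. When a cycle $c=c_1\ldots c_k$ is listed, we
append its two blocks
\[
  c_1\ldots c_k\,c_1\ldots c_{k-1}\,\#
  \qquad\text{and}\qquad
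  c_k\ldots c_1\,c_k\ldots c_2\,\# .
\]
Hence $|T|=1+6m+4L'$, where $L'$ is the total length of the cycles
listed so far. A run is known iff it occurs in $T$. In particular, the
automaton answers adjacency queries in $O(1)$ time.

For a known chordless path $A$, let $\Ext(A)$ be the set of vertices
$z$ such that $Az$ occurs in $T$. Then $\Ext(A)\subseteq\nxt(A)$, with
equality if $A$ is a single vertex. A state, and each of its words, is
\emph{branching} if the state has at least two transitions or a
transition labelled $\#$.

\begin{lemma}
  \label{lem:text}
  \begin{enumerate}
  \item[(a)] A single vertex is the only word of its state.
  \item[(b)] A nonempty $\#$-free factor of $T$ that occurs at least
    twice is a chordless path.
  \item[(c)] If a chordless path occurs only once, in a block of a
    cycle $c$, then the letters that follow it in this block extend it
    to a full arc of $c$.
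  \item[(d)] A known spent run never gains an occurrence, and so never
    changes state.
  \item[(e)] There are $O(|T|)$ branching $\#$-free factors.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) A vertex is preceded both by $\#$ and by a neighbour, so it is
  the longest word of its state.

  (b) A $\#$-free factor that is not a chordless path contains a full
  arc. A full arc determines its cycle, its block and its position in
  the block, so it occurs only once.

  (c) The occurrence starts among the first $|c|$ positions of the
  block, since otherwise there would be another one $|c|$ positions
  earlier.

  (d) This follows from Lemma~\ref{lem:spent}(b) and
  Fact~\ref{fact:automaton}.

  (e) At most $|T|$ such factors are followed by $\#$, and
  Fact~\ref{fact:special} bounds the others. \qed
\end{proof}

\section{Listing Algorithm}
\label{sec:algorithm}

After building the initial text, the algorithm calls $\explore(s)$
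(Algorithm~\ref{alg:explore}) for each vertex $s$ in turn. We call $s$
the current \emph{root}. The argument of every call is a chordless
path $P$ that starts at the root, and the call makes $P$ spent. It
does so either by scanning the extensions of $P$ or by jumping along
an arc. The counters $\pend[z]$ are initially zero.

\begin{algorithm}[ht]
\caption{$\explore(P)$}\label{alg:explore}
$Q:=\lambda(P)$\;
\eIf{$P$ is jumpable}{
  $X:=\jump(P)$\;
  \lIf{$QX$ is not certified}{$\explore(PX)$}
}{
  $Z:=\scan(P)$\;
  \lForEach{$z\in Z$}{increment $\pend[z]$}
  \ForEach{$z\in Z$}{
    decrement $\pend[z]$\;
    \eIf{$\pend[z]>0$\label{ln:test}}{
      list the loop of $Pz$\;
    }{
      $\explore(Pz)$\;
    }
  }
}
mark the current $\lambda(P)$, and let $\tau$ be its state\label{ln:mark}\;
\lWhile{$\tau$ is not cleared}{clear $\tau$ and set $\tau:=\link(\tau)$\label{ln:clear}}
\end{algorithm}

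Each state $\sigma$ carries the following data.
\begin{itemize}
\item The length $\theta(\sigma)$ of the shortest word \emph{marked}
  in $\sigma$, or $\infty$ if there is none. When a word is marked in
  $\sigma$ for the first time, we also store its length
  $\first(\sigma)$ and the current root $\rootof(\sigma)$.
\item A bit telling whether $\sigma$ is \emph{cleared}. Before the
  first call, exactly the states of single vertices are cleared.
\item A list $\open(\sigma)$. Whenever $\sigma$ acquires a transition
  labelled by a vertex, including at its creation, that vertex is
  added to the list.
\end{itemize}
States created during the search start with no marked word and are not
cleared.

A known run with locus $(\sigma,\ell)$ is \emph{certified} if
$\ell\ge\theta(\sigma)$ or if it is a full arc. The latter means that
$\ell\ge3$ and that its two ends are adjacent, so the test takes
$O(1)$ time. A path $P$ such that $\lambda(P)$ has locus
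$(\sigma,\ell)$ is \emph{jumpable} if $\sigma$ is not branching, some
word has been marked in $\sigma$, and
\[
  \rootof(\sigma)\text{ is not the current root}
  \qquad\text{and}\qquad \ell\le\first(\sigma)-2 .
\]

The vertices of $Z$ are the \emph{candidates} of the call. A candidate
is \emph{waiting} until its turn comes, so $\pend[z]$ is the number of
calls in which $z$ is waiting. We maintain the following invariants.
\begin{enumerate}
\item[(I1)] When a call on $P$ reaches line~\ref{ln:mark}, $P$ is
  spent.
\item[(I2)] If $A$ is a chordless path in a cleared state and
  $z\in\nxt(A)\setminus\Ext(A)$, then $Az$ is spent.
\item[(I3)] If the longest word $A$ of $\sigma$ is a chordless path
  and $z\in\Ext(A)\setminus\open(\sigma)$, then $Az$ is spent.
\item[(I4)] Let $P=p_1\ldots p_k$ be the current path, $b<k$, and
  $z\in\nxt(P[b])\setminus\{p_{b+1}\}$. Then $P[b]z$ is spent, or $z$
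  is waiting in a call on $P[b]$.
\end{enumerate}
By (I1) and Lemma~\ref{lem:spent}(d), the word marked by a call on $P$
is $\Lambda(P)$ and is spent. It stays in its state by
Lemma~\ref{lem:text}(d). By Lemma~\ref{lem:spent}(c), every certified
run is therefore spent.

We now describe the operations. Lemmas~\ref{lem:scan}--\ref{lem:chord}
assume that the invariants have held so far, and
Theorem~\ref{the:correctness} closes the induction.

\paragraph{Storing the path and listing a loop.}
A call on $P$ stores $|P|$, the locus of $\lambda(P)$, and the
vertices by which $P$ extends the path of its parent. After a jump,
these vertices are given by an interval of $T$. Thus the current path
can be read backwards in $O(1)$ time per vertex.

To list the loop $c=p_a\ldots p_kz$ of $Pz$, we read $P$ backwards
from $p_{k-1}$ until we meet a neighbour $p_a$ of $z$. We output $c$
and append its blocks to $T$. Then we update the stored loci. For an
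unfinished call on $P[j]$, the only suffixes of $P[j]$ that gain an
occurrence are those of $p_a\ldots p_j$, and there are none if $j<a$.
So we read $p_a\ldots p_k$ in the automaton, and assign the locus of
$p_a\ldots p_j$ to each call on a path $P[j]$ with $j\ge a$ whose
stored length is at most $j-a+1$. The other stored loci remain correct
by Fact~\ref{fact:automaton}. Apart from the update of the automaton,
all this takes $O(|c|)$ time.

\paragraph{Scanning.}
Let $\sigma_0$ be the state of $\lambda(P)$, let
$\sigma_{i+1}=\link(\sigma_i)$, and let $r$ be the first index such
that $\sigma_r$ is cleared. This index exists because the sequence
reaches the state of the last vertex of $P$. Put $A_0=\lambda(P)$, and
for $i\ge1$ let $A_i$ be the longest word of $\sigma_i$. These words
are suffixes of $P$, and
\[
  \Ext(A_0)\subseteq\Ext(A_1)\subseteq\cdots\subseteq\Ext(A_r).
\]
The procedure $\scan(P)$ has steps $i=0,\ldots,r$. Step $i$ reads the
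vertices of $\open(\sigma_i)$, with one exception: if $A_0$ is not the
longest word of $\sigma_0$, step $0$ reads all of $\Ext(A_0)$ instead.
Each vertex $z$ read in step $i$ is treated in $O(1)$ time as follows.
\begin{itemize}
\item If $A_iz$ is certified, $z$ is discarded. If it was read from
  $\open(\sigma_i)$, it is also deleted from that list.
\item Otherwise $z$ is put in $Z$, with the locus of $A_iz$, provided
  that $z\in\nxt(P)$ and that either $i=0$ or
  $z\notin\Ext(A_{i-1})$.
\end{itemize}

\begin{lemma}
  \label{lem:scan}
  If $z\in\nxt(P)\setminus Z$, then $Pz$ is spent. If $z$ is put in
  $Z$ in step $i$, then $\lambda(Pz)=A_iz$. Until the turn of $z$
  comes, this word remains equal to $\lambda(Pz)$ and remains
  uncertified, and its locus can then be obtained in $O(1)$ time.
\end{lemma}
\begin{proof}
  Let $z\in\nxt(P)$. If $z\notin\Ext(A_r)$, then $A_rz$ is spent by
  (I2). Otherwise, let $i$ be least with $z\in\Ext(A_i)$. The known
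  suffixes of $P$ longer than $A_i$ lie in
  $\sigma_0,\ldots,\sigma_{i-1}$, so $\lambda(Pz)=A_iz$. Only step $i$
  can put $z$ in $Z$. If it does not, then $A_iz$ is spent, either by
  (I3) or because it is certified. Hence $Pz$ is spent for all
  $z\in\nxt(P)\setminus Z$, by Lemma~\ref{lem:spent}(c).

  Now let $z\in Z$, let $u$ be the last vertex of $P$, and let $p$ be
  the previous vertex, if there is one. While $z$ is waiting, the
  search considers only runs that start with $Pz'$ for a candidate
  $z'\ne z$. If a loop listed in this period contains $p$ and $u$,
  then the neighbours of $u$ on it are $p$ and $z'$. So no suffix of
  $Pz$ with three or more vertices gains an occurrence, and
  $\lambda(Pz)$ does not change. Its stored locus remains correct
  unless $\lambda(Pz)=uz$, in which case we recompute the locus
  directly.

  Finally, every word in the state of $\lambda(Pz)$ ends with $uz$, by
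  Lemma~\ref{lem:text}(a), and no such word is marked in this period.
  So $\lambda(Pz)$ remains uncertified. \qed
\end{proof}

\paragraph{Jumping.}
Let $P$ be jumpable, and let $Q=\lambda(P)$ lie in the state $\sigma$.
Let $Q'$ be the first word marked in $\sigma$. It has the same end
positions as $Q$ and at least four vertices, so it occurs only in
blocks of cycles. The procedure $\jump(P)$ returns a nonempty word
$X$, as an interval of $T$, together with the locus of $QX$. There are
two cases, which we tell apart by Fact~\ref{fact:automaton}.

\emph{Case 1: $Q$ occurs at least twice.} Starting from $\sigma$,
follow the unique transitions until a branching state is reached, and
let $X$ be the word read. Each non-branching state passed stores a
pointer to that branching state, with the distance to it. The walk
uses such a pointer as soon as it meets one.

\emph{Case 2: $Q$ occurs once.} Say that it ends at position $t$, in a
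block of the cycle $c$. Let $d$ be least such that $d\ge0$ and the
state created for position $t+d$ is not cleared. We have $d\ge1$,
since a state with a marked word is cleared. The search for $d$ stops
at the final $\#$ of the block at the latest. We find $d$ by
Fact~\ref{fact:unionfind}, keeping one array for each block of a cycle
and flagging a position when its state is cleared. The word $X$
consists of the $\min\{d,|c|-|Q|\}$ letters after position $t$. The
state of $QX$ is the one created for position $t+|X|$.

\begin{lemma}
  \label{lem:jump}
  Let $P$ be jumpable, with $Q$ and $X$ as above.
  \begin{enumerate}
  \item[(a)] $\Lambda(P)=Q$, the word $PX$ is a run, and
    $\lambda(PX)=QX$.
  \item[(b)] If $Yx$ is a prefix of $X$, with $x$ a vertex, and
    $z\in\nxt(PY)\setminus\{x\}$, then $PYz$ is spent.
  \item[(c)] If $QX$ is not certified, then $PX$ is a chordless path
    that is not jumpable.
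  \item[(d)] The pointers stored in Case~1 remain correct forever.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We have $Q'=\Lambda(P')$ for a chordless path $P'$ that starts at
  $\rootof(\sigma)$. This is an earlier root, so it is spent by (I1).
  Also $Q$ is a suffix of $Q'$, and $2\le|Q|\le|Q'|-2$ by
  Lemma~\ref{lem:text}(a) and the definition of jumpable. So
  $\Lambda(P)=Q$ by Lemma~\ref{lem:entries}(b). Once we show that $QX$
  is a run, part (a) follows from Lemma~\ref{lem:future}, because $QX$
  is known and no longer suffix of $PX$ is live.

  In Case~1, let $Y$ be any prefix of $X$. The words $QY$ and $Q'Y$
  lie in the same state and occur as many times as $Q$. So they are
  chordless paths by Lemma~\ref{lem:text}(b), and $Q'Y$ is spent
  because $Q'$ is. For $x$ and $z$ as in (b), the word $QYz$ is not
  known, since the state of $QY$ has a single transition. It is a
  common suffix of $PYz$ and of the spent run $Q'Yz$, so
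  Lemma~\ref{lem:spent}(e) gives (b). The word $QX$ is a branching
  chordless path, which gives (c). By Lemma~\ref{lem:text}(d), the
  words $Q'Y$ keep their occurrences and their states forever, which
  gives (d).

  In Case~2, $QX$ is an arc of $c$ by Lemma~\ref{lem:text}(c). For
  $Y$, $x$ and $z$ as in (b), the chordless path $QY$ occurs once. So
  $\Ext(QY)=\{x\}$, and $QY$ lies in the state created for position
  $t+|Y|$, which is cleared. Hence $QYz$ is spent by (I2), and
  Lemma~\ref{lem:spent}(c) gives (b). If $QX$ is not certified, it is
  not a full arc. It is then a chordless path and $|X|=d$. Its state
  is not cleared, so it has no marked word, which gives (c). \qed
\end{proof}

It remains to justify the test in line~\ref{ln:test}, which detects
chords without looking at the path.

\begin{lemma}
  \label{lem:chord}
  In line~\ref{ln:test}, $\pend[z]>0$ iff $Pz$ is a lasso. In that
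  case its loop has not been listed.
\end{lemma}
\begin{proof}
  If $Pz$ were a lasso with a listed loop, $\lambda(Pz)$ would be a
  full arc and hence certified, contrary to Lemma~\ref{lem:scan}. If
  $\pend[z]>0$, then $z$ is adjacent to an earlier vertex of $P$, so
  $Pz$ is a lasso.

  Conversely, let $Pz$ be a lasso with loop $c=p_a\ldots p_kz$, which
  has not been listed. Let $b\le a$ be the least index such that $p_b$
  is adjacent to $z$. Consider the word
  \[
    P[b]\,z\,p_k\,p_{k-1}\ldots p_{a+1}\ \text{ if }b=a,
    \qquad
    P[b]\,z\,p_k\,p_{k-1}\ldots p_{a}\ \text{ if }b<a .
  \]
  Since $P$ is chordless and $z$ has no neighbour among
  $p_1,\ldots,p_{b-1}$ or among $p_{a+1},\ldots,p_{k-1}$, this word is
  a lasso with loop $c$. Hence $P[b]z$ is not spent. By (I4), $z$ is
  waiting in a call on $P[b]$, so $\pend[z]>0$. \qed
\end{proof}

\begin{theorem}
  \label{the:correctness}
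  The algorithm lists every chordless cycle of $G$ exactly once, and
  lists nothing else.
\end{theorem}
\begin{proof}
  We argue by induction on time that the invariants hold and that
  every call is made on a chordless path. The latter follows from
  Lemmas~\ref{lem:jump}(c) and~\ref{lem:chord}. As paths grow along
  the recursion, the algorithm terminates.

  Consider a call on $P$ that scans. For $z\in\nxt(P)\setminus Z$, the
  run $Pz$ is spent by Lemma~\ref{lem:scan}. For $z\in Z$, it is spent
  at the end of the turn of $z$, because its loop was listed or a call
  on $Pz$ returned. This gives (I4) for the prefix $P$ and, by
  Lemma~\ref{lem:spent}(a), also (I1).

  Consider a call that jumps. Lemma~\ref{lem:jump}(b) gives (I4) for
  the prefixes $PY$. At line~\ref{ln:mark} the run $PX$ is spent,
  because its suffix $QX$ was certified or a call on $PX$ returned.
  Going backwards along $X$ with Lemmas~\ref{lem:jump}(b)
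  and~\ref{lem:spent}(a), we find that $P$ is spent.

  Invariant (I3) holds because the longest word $A$ of a state never
  changes, and $z$ is deleted from its list only when $Az$ is
  certified.

  Invariant (I2) is vacuous for single vertices. Old states never gain
  words and the sets $\Ext$ only grow, so it suffices to check (I2)
  when a state $\tau$ is cleared in line~\ref{ln:clear}. This state
  contains a suffix $B$ of the spent path $P$. Let $A$ be a chordless
  path in $\tau$, and let $z\in\nxt(A)\setminus\Ext(A)$. One of $A$
  and $B$ is a suffix of the other, and both have at least two
  vertices. So $z\in\nxt(P)$, and the shorter of $Az$ and $Bz$ is a
  common suffix of $Az$ and $Pz$ that is not known. By
  Lemma~\ref{lem:spent}(e), $Az$ is spent.

  At the end all vertices are spent, so all chordless cycles have been
  listed by Lemma~\ref{lem:spent}(b). By Lemma~\ref{lem:chord},
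  everything listed is a chordless cycle that was not listed before.
  \qed
\end{proof}

\begin{theorem}
  \label{the:complexity}
  The algorithm lists the chordless cycles of $G$ in $O(m+L)$
  deterministic time. More precisely, for every $i$ it lists the first
  $i$ cycles within $O(m+L_i)$ time, where $L_i$ is their total
  length. It uses $O(n^\varepsilon(m+L))$ space for any fixed
  $\varepsilon>0$, or $O(m+L)$ space if expected time bounds are
  accepted.
\end{theorem}

The proof is in Section~\ref{sec:analysis}. The usual buffering
argument (see, e.g.,~\cite{CapelliStrozecki21}) turns this into a
worst-case bound on the delay.

\begin{corollary}
  \label{cor:delay}
  After $O(m)$ preprocessing, the chordless cycles of $G$ can be
  written at the rate of one vertex every $O(1)$ steps in the worst
  case.
\end{corollary}
\begin{proof}
  A cycle has at most $m$ vertices, so $L_i\le m+L_{i-1}$, where
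  $L_0=0$. Hence there is a constant $K$ such that the $i$th cycle is
  available after $K(m+L_{i-1})$ steps, and the algorithm halts within
  $K(m+L)$ steps. Send the cycles to a queue. Run $Km$ steps, and then
  alternate between writing one vertex from the queue and running $K$
  more steps. The $i$th cycle is in the queue when its first vertex is
  due. \qed
\end{proof}

\section{Amortized Analysis}
\label{sec:analysis}

Fix a moment of the execution at which no block is being appended, and
let $M=|T|$ at that moment. We prove that $O(M)$ steps have been
performed so far. Since $M=1+6m+4L'$, this gives the time bounds of
Theorem~\ref{the:complexity}. The plan is as follows.
\begin{enumerate}
\item We show that different calls mark different words.
\item We deduce that there are $O(M)$ scanning calls and $O(M)$
  jumping calls.
\item We charge the work inside the scans to the transitions of the
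  automaton.
\end{enumerate}

At most $n\le M$ calls are unfinished. Two calls whose paths end at
the same vertex cannot be nested, so they are disjoint in time. The
\emph{initial} and \emph{final} words of a call on $P$ are the values
of $\lambda(P)$ at its start and at line~\ref{ln:mark}. By
Lemma~\ref{lem:scan} and the test that follows a jump, the initial
word of a call is not certified, except possibly for a call on a root.

\begin{lemma}
  \label{lem:distinct}
  Different finished calls have different final words.
\end{lemma}
\begin{proof}
  Only the call on a root $s$ has the one-vertex final word $s$.
  Suppose that two other calls have the same final word $Q$. They end
  at the same vertex, so one returns before the other starts. The
  later call then has initial word $Q$, which is already certified, a
  contradiction. \qed
\end{proof}

\begin{lemma}
  \label{lem:scanning-calls}
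  There are $O(M)$ scanning calls.
\end{lemma}
\begin{proof}
  It suffices to count finished calls. Say that a call is
  \emph{touched} if a cycle through the last vertex of its path is
  listed during the call. A cycle $c$ touches at most $|c|$ calls, so
  there are at most $M$ touched calls.

  In an untouched call on $P$, the word $Q=\lambda(P)$ gains no
  occurrence and remains equal to $\lambda(P)$. So it stays in one
  state $\sigma$, and $Q=\Lambda(P)$ by (I1) and
  Lemma~\ref{lem:spent}(d). The untouched calls in which $Q$ is
  branching number $O(M)$, by Lemmas~\ref{lem:distinct}
  and~\ref{lem:text}(e). They include the untouched calls on roots,
  since every vertex is followed by $\#$ somewhere in $T$.

  We claim that each state $\sigma$ accounts for at most two of the
  remaining scanning calls. One of them may be the first call to mark
  a word in $\sigma$; let $P'$ be the path of that first call. Any
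  other one, on a path $P$, starts after the call on $P'$ has
  returned. Its word $Q$ is not certified, so
  $|Q|<\first(\sigma)=|\Lambda(P')|$. If $|Q|\le\first(\sigma)-2$,
  then $P$ and $P'$ have different roots by
  Lemma~\ref{lem:entries}(a), and $P$ is jumpable, a contradiction.
  Hence $|Q|=\first(\sigma)-1$. This determines $Q$, and by
  Lemma~\ref{lem:distinct} it determines the call. As there are $O(M)$
  states, the lemma follows. \qed
\end{proof}

\begin{lemma}
  \label{lem:jumping-calls}
  There are $O(M)$ jumping calls, and the procedure $\jump$ takes
  $O(M)$ time in total.
\end{lemma}
\begin{proof}
  Calls on roots do not jump, and by Lemma~\ref{lem:jump}(c) the
  parent of a jumping call scans. So the initial word of a jumping
  call has the form $A_iz$, in the notation of the scan of its parent.
  By Lemma~\ref{lem:jump}(a) this is also its final word, so these
  words are distinct for finished calls. By Fact~\ref{fact:special},
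  at most $2M$ of them have $|\Ext(A_i)|\ge2$ at the time of the scan.
  The others have $\Ext(A_i)=\{z\}$. The sets $\Ext(A_i)$ of one scan
  are nested, so each scan has at most one candidate of this kind, and
  Lemma~\ref{lem:scanning-calls} bounds their number.

  In Case~1, a jump takes $O(1)$ time, plus $O(1)$ for each state that
  receives a pointer. A state receives a pointer at most once. In
  Case~2, a jump takes $O(1)$ time and one query. The arrays have
  total length at most $M$, and each position is flagged at most once,
  so Fact~\ref{fact:unionfind} gives $O(M)$ time in total. \qed
\end{proof}

\begin{lemma}
  \label{lem:scan-cost}
  The procedure $\scan$ takes $O(M)$ time in total.
\end{lemma}
\begin{proof}
  A scan reads each state and each transition at most once, and only
  at states whose words end with the last vertex of its path. The
  unfinished calls have different last vertices, so together they
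  account for $O(M)$ time.

  Now consider a finished call on $P$. Its scan spends $O(1)$ time per
  step and per vertex read. At most one vertex read lies outside
  $\nxt(P)$ in each step. Each deletion from a list is charged to the
  corresponding transition, and each candidate is charged to the call
  or to the cycle that it produces. Two costs remain.

  The first is $O(1+|\Ext(A_{i-1})|)$ for each step $i\ge1$. It covers
  the step itself and the vertices rejected because they lie in
  $\Ext(A_{i-1})$. We charge it to the state that holds $A_{i-1}$ when
  the call reaches line~\ref{ln:clear}, and to the transitions of that
  state. These states are different for different $i$. We check that
  this call clears them. At that moment, a state holding a suffix of
  $P$ longer than $A_r$ is either one of
  $\sigma_0,\ldots,\sigma_{r-1}$ or was created during the call. No
  nested call has cleared it, since nested calls end at other
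  vertices. So line~\ref{ln:clear} reaches and clears all these
  states. A state is cleared only once, and therefore these charges
  sum to $O(M)$.

  The second is $O(1+|\Ext(A_0)|)$ for step $0$, when $A_0$ is not the
  longest word of its state. We claim that each word $A$ plays this
  role in at most one call. Consider the first such call. If its final
  word is $A$, then $A$ is certified from then on, and it is never
  again an initial word. Otherwise some word $yA$ becomes known during
  the call. As $A$ was already preceded in $T$ by a letter other than
  $y$, it is the longest word of its state from then on. This proves
  the claim. The words with $|\Ext(A)|\ge2$ thus contribute $O(M)$ by
  Fact~\ref{fact:special}, and the others contribute $O(1)$ per call.
  \qed
\end{proof}

Outside $\scan$ and $\jump$, a call spends $O(1)$ time, plus $O(1)$
for each candidate and for each state that it clears, plus $O(|c|)$
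for each cycle $c$ that it lists. Maintaining the automaton and the
data attached to it takes $O(M)$ time by Fact~\ref{fact:automaton}.
With Lemmas~\ref{lem:scanning-calls}--\ref{lem:scan-cost}, the total
is $O(M)$. Everything except the transition tables occupies $O(M)$
cells, and these tables were discussed in
Section~\ref{sec:preliminaries}. This completes the proof of
Theorem~\ref{the:complexity}.

\section{Chordless $st$-Paths and Holes}
\label{sec:variants}

Let $\paths_{st}(G)$ be the set of chordless $st$-paths of $G$. Write
$L_{st}$ for their total length and $L_{\mathrm{holes}}$ for the total
length of the holes of $G$.

\begin{corollary}
  \label{cor:variants}
  The holes of $G$ can be listed in $O(m+\Delta+L_{\mathrm{holes}})$
  time, where $\Delta$ is the number of triangles. The chordless
  $st$-paths can be listed in $O(m+L+L_{st})$ time.
\end{corollary}
\begin{proof}
  For holes, discard the triangles. For paths, we may assume that $s$
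  and $t$ are distinct and not adjacent. Add a vertex adjacent to $s$
  and $t$ only. The new chordless cycles correspond to the chordless
  $st$-paths. \qed
\end{proof}

The terms $\Delta$ and $L$ pay for cycles that were not asked for. We
show that they are unlikely to be removable. The Boolean matrix
multiplication conjecture states that no combinatorial algorithm
multiplies two $h\times h$ Boolean matrices in $O(h^{3-\varepsilon})$
time for some $\varepsilon>0$. It is equivalent to the same statement
about detecting a triangle in an $h$-vertex graph~\cite{VWW18};
see~\cite{CLW26} for recent combinatorial bounds. The following
reductions are combinatorial and use no hypothesis.

\begin{theorem}
  \label{the:barriers}
  Let $0<\varepsilon\le1/4$, and consider triangle detection in graphs
  with $h$ vertices.
  \begin{enumerate}
  \item[(a)] Listing chordless $st$-paths in
    $O(m^{3/2-\varepsilon}+n^{1-\varepsilon}|\paths_{st}(G)|+L_{st})$
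    time gives triangle detection in $O(h^{3-\varepsilon})$ time.
    Listing them in $O(m+L_{st})$ time gives triangle detection in
    $O(h^2)$ time.
  \item[(b)] Listing holes in
    $O((m+L_{\mathrm{holes}})^{5/4-\varepsilon})$ time gives triangle
    detection in $O(h^{3-4\varepsilon/3})$ time.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $H$ be a graph with $h$ vertices.

  (a) Take three copies $V_1,V_2,V_3$ of $V(H)$, each an independent
  set. Join $s$ to all of $V_1$ and $t$ to all of $V_3$. Join $V_1$ to
  $V_2$, and $V_2$ to $V_3$, according to the edges of $H$. Join
  $v_1\in V_1$ to $v_3\in V_3$ iff they are \emph{not} adjacent in
  $H$. A chordless $st$-path has exactly one vertex in $V_1$, next to
  $s$, and exactly one in $V_3$, next to $t$. So it has the form
  $sv_1v_3t$ or $sv_1v_2v_3t$. The second form occurs exactly when
  $v_1v_2v_3$ is a triangle of $H$.

  We have $n=O(h)$ and $m=O(h^2)$. If $H$ has no triangle, there are
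  at most $h^2$ paths, each with four vertices. Run the listing
  algorithm for the time that it is allowed in that case. Then $H$ has
  a triangle iff the algorithm exceeds this time or outputs a path
  with five vertices.

  (b) Split $V(H)$ into $O(h^{2/3})$ groups of size at most
  $k=\lceil h^{1/3}\rceil$. For each pair of groups, not necessarily
  distinct, build the following graph. Take disjoint copies $V_1$ and
  $V_2$ of the two groups and make each a clique. Join $v_1\in V_1$ to
  $v_2\in V_2$ iff they are not adjacent in $H$. Add a vertex $w$
  adjacent to all of $V_1\cup V_2$. Finally, add an independent copy
  $V_3$ of $V(H)$, joined to $V_1\cup V_2$ according to the edges of
  $H$, and drop the isolated vertices. This graph has $O(h^{4/3})$
  edges.

  If $H$ has a triangle $v_1v_2v_3$ with each $v_i\in V_i$, then
  $v_3v_1wv_2$ is a hole. Otherwise the neighbourhood of each vertex
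  of $V_3$ is a clique, so no hole meets $V_3$. All holes then lie in
  the union of the two cliques $V_1\cup\{w\}$ and $V_2$, and have four
  vertices. In that case $L_{\mathrm{holes}}=O(k^4)=O(h^{4/3})$. Using
  a time limit as in (a), we decide in
  $O(h^{(4/3)(5/4-\varepsilon)})$ time whether some hole meets $V_3$.
  There are $O(h^{4/3})$ pairs of groups, so the total time is
  $O(h^{3-4\varepsilon/3})$. \qed
\end{proof}

Under the conjecture, then, the amortized $\tilde{O}(n)$ time per
$st$-path of~\cite{FGRSS14} is optimal for combinatorial algorithms up
to subpolynomial factors, even when every path has at most five
vertices. Theorem~\ref{the:barriers} does not exclude improvements
that rely on fast matrix multiplication.

\end{document}
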